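# Euler tours in covering hypergraphs: Wagner's conjecture and the threshold for spanning tours

Claude

*Autonomous unpublished manuscript*

**Abstract.** A hypergraph is *covering* if every two vertices lie in a common edge. We prove that, for $c\ge4$, every covering hypergraph with at least two edges and with all edge sizes between $c$ and $2c-1$ has an Euler tour. The bound $2c-1$ is best possible. Together with the known 3-uniform case, this proves Wagner's conjecture that every $\ell$-covering $k$-hypergraph with at least two edges is eulerian. We also show that the number of vertices that forces a spanning Euler tour in a covering hypergraph with edge sizes between $3$ and $k$ is $(1+o(1))k^2$.

## 1. Introduction

Hypergraphs are finite and may have repeated edges. A *trail* is a sequence $v_0e_1v_1\dots e_mv_m$ in which the edges $e_i$ are distinct and $v_{i-1},v_i$ are distinct vertices of $e_i$. It is *closed* if $m\ge2$ and $v_0=v_m$. An *Euler tour* is a closed trail that uses every edge, and a hypergraph that has one is *eulerian*. The tour is *spanning* if every vertex occurs among the $v_i$. In design theory, Euler tours are called universal cycles of rank two [4].

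For $2\le \ell<k$, an *$\ell$-covering $k$-hypergraph* is a nonempty $k$-uniform hypergraph in which every $\ell$ vertices lie in a common edge. Every such hypergraph is covering in the sense of the abstract.

### Previous results

Wagner [9] and Šajna and Wagner [7, 8] proved the following for an $\ell$-covering $k$-hypergraph with $n$ vertices and at least two edges.

- Its edges can be partitioned into closed trails.
- It is eulerian if $\ell=k-1$, if $n\le 2k-3$, or if $(k,n)=(4,6)$.

In the concluding chapter of [9], Wagner conjectured that it is always eulerian. He also asked which sets of edge sizes give the same conclusion in the non-uniform case.

The strongest further result we know is due to Bahmanian and Shan [2]. They consider hypergraphs with edge sizes at least $3$ and largest edge size $k$. They assume a lower bound on $n$ that is always at least $\binom k2+1$, and that in general is exponential in $k$ and depends on the edge multiplicities. They obtain a spanning Euler tour in each of these cases:

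- every pair of vertices lies in at least $k$ edges;
- every triple lies in an edge and $n\ge k^2-3k+5$;
- every $r$-set lies in an edge, for some $4\le r\le k$.

This was progress on conjectures of Dewar and Stevens [4] about block designs and pairwise balanced designs. As noted in [2], it leaves open the 2-designs whose index is smaller than the largest block size.

### New results

**Theorem 1.** *Let $c\ge4$. Every covering hypergraph with at least two edges, all of whose edge sizes lie in $[c,2c-1]$, is eulerian.*

The 3-uniform case is proved in [7, 9], so Wagner's conjecture follows.

**Corollary 2.** *For $2\le\ell<k$, every $\ell$-covering $k$-hypergraph with at least two edges is eulerian. In particular, every $2$-$(v,k,\lambda)$ design with $k\ge3$ and at least two blocks has a universal cycle of rank two.*

Theorem 1 is sharp. For coverings of pairs, it answers Wagner's question on Euler tours for all but three sets of edge sizes.

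**Corollary 3.** *Let $K$ be a nonempty finite set of integers, each at least $2$, other than $\{3,4\}$, $\{3,5\}$ and $\{3,4,5\}$. All covering hypergraphs with at least two edges and with edge sizes in $K$ are eulerian if and only if $\min K\ge3$ and $\max K<2\min K$.*

For spanning tours we need no restriction on the ratio of the edge sizes.

**Theorem 4.** *Let $H$ have $n\ge k$ vertices and edge sizes in $[3,k]$, and let every pair of vertices lie in at least $\lambda$ edges. If*
$$\lambda(n-1)>(2k-1)(k-1),$$
*then $H$ has a spanning Euler tour.*

This improves on [2] in three ways.

- For $\lambda=1$ it suffices that $n\ge 2k^2-3k+3$. So the result of [2] on pairwise balanced designs holds with no hypothesis on the index.
- For $\lambda=k$, the case treated in [2], it suffices that $n\ge2k-1$.
- If every triple lies in an edge, we may take $\lambda\ge(n-2)/(k-2)$. The required number of vertices is then $O(k^{3/2})$.

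Let $n_0(k)$ be the least integer such that every covering hypergraph with edge sizes in $[3,k]$ and at least $n_0(k)$ vertices has a spanning Euler tour. It exists by Theorem 4.

**Theorem 5.** *We have $n_0(k)=(1+o(1))k^2$ as $k\to\infty$. The same asymptotic holds if only $k$-uniform hypergraphs are considered.*

We do not settle the three sets excluded from Corollary 3. By Theorem 4, a counterexample for any of them would have at most $37$ vertices.

The proof of Theorem 1 adapts the successor argument of Chvátal and Erdős [3], with an analogue of the insertible vertices used in hamiltonian graph theory (see [1]). Theorems 4 and 5 build on Jaeger's idea [6] of using one spanning tree for connectivity and another for parity. Connectivity and parity are also treated separately in [2].

## 2. A rerouting lemma

Let $(V,F)$ be a hypergraph and $U\subseteq V$. A *$U$-trail* is a trail that uses every edge of $F$ and whose first and last vertices are distinct vertices of $U$.

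**Lemma 6.** *Let $c\ge4$, and let $(V,F)$ be an eulerian hypergraph with edge sizes in $[c,2c-1]$. Let $U\subseteq V$ with $|U|\ge c$, and put $W=V\setminus U$. Suppose that any $x\in U$ and $w\in W$ lie in a common edge, and that there is no $U$-trail. Then:*

*(a) $|U|=c$ and $W\neq\emptyset$.*

*(b) Every edge meeting $U$ has size $2c-1$ and has at least two vertices in $U$.*

*(c) There is an Euler tour $v_0e_1v_1\dots e_mv_0$ with all $v_i\in W$ such that the sets $e_{i+1}\setminus\{v_{i+1}\}$, taken over the indices $i$ with $e_i\cap U\ne\emptyset$, have size $c-1$ and partition $W$.*

**Proof.** In a trail, the *ends* of an edge are the two vertices written next to it. Its other vertices are its *floaters*. An edge is *loose* if it meets $U$ but has no end in $U$.

Choose an Euler tour $T=v_0e_1v_1\dots e_mv_0$ that minimises the sum of the sizes of its loose edges. Indices are taken modulo $m$. Put
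$$L_i=e_i\setminus\{v_{i-1}\},\qquad R_i=e_{i+1}\setminus\{v_{i+1}\}.$$
Both sets contain $v_i$.

**Step 1: local observations.** We have
$$x\in L_i\cap U,\ \ y\in R_i\cap U\quad\Longrightarrow\quad x=y, \tag{1}$$
since otherwise $y\,e_{i+1}v_{i+1}\dots v_{i-1}e_i\,x$ is a $U$-trail. Applying this when $v_i\in U$ shows that
$$\text{an edge with an end in $U$ has all its floaters in $W$.} \tag{2}$$

Next,
$$\text{if $e_i$ is loose, then } R_i\subseteq W. \tag{3}$$
Indeed, suppose that $x\in R_i\cap U$. Since $L_i$ meets $U$, (1) gives $x\in L_i$. Replacing the occurrence $v_i$ by $x$ gives an Euler tour in which $e_i$ is no longer loose and no edge has become loose. This contradicts the choice of $T$.

Put $X_i=L_i\cap U$, and call $i$ an *exit* if $X_i\neq\emptyset$. By (2), there are two kinds of exit:

- $e_i$ is loose and $X_i=e_i\cap U$;
- $v_i\in U$ and $X_i=\{v_i\}$.

Consider an edge with one end $x\in U$ and the other end in $W$. Call it *movable* if one of its floaters is also a floater of another edge with end $x$. Otherwise call it *rigid*. For each exit $i$, define
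$$P_i=\begin{cases}(R_i\cap W)\cup\{v_{i+1}\}&\text{if $v_i\in U$ and $e_{i+1}$ is movable},\\ R_i\cap W&\text{otherwise.}\end{cases}$$
By (2) and (3), $P_i$ is a nonempty subset of $W$.

**Step 2.** *If $i,j$ are distinct exits and there are distinct vertices $x\in X_i$ and $y\in X_j$, then $P_i\cap P_j=\emptyset$.*

Suppose that $w\in P_i\cap P_j$. We define a trail $A$ from $w$ to $y$. If $w\in R_i$, let
$$A=w\,e_{i+1}v_{i+1}\dots v_{j-1}e_j\,y.$$
When $j=i+1$ this means $w\,e_j\,y$, which is a trail because $w\in W$ and $y\in U$.

If $w\notin R_i$, then $w=v_{i+1}$, $x=v_i$, and $e_{i+1}$ is movable. In this case $i+1$ is not an exit, so $j\ne i+1$. We let
$$A=w\,e_{i+2}\dots e_j\,y,$$
following $T$ and omitting $e_{i+1}$.

Define a trail $B$ from $w$ to $x$ in the same way, exchanging $(i,x)$ and $(j,y)$. Let $Q$ be the reverse of $B$ followed by $A$. Then $Q$ is a trail from $x$ to $y$ that uses every edge, except possibly $e_{i+1}$ and $e_{j+1}$. We now reinsert the omitted edges.

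Suppose that $e=e_{i+1}$ is omitted. In $T$ it shares a floater $z$ with an edge $f\ne e$ that has end $x$. Here $z\in W$ by (2), and $z\ne w$ because $w$ is an end of $e$.

If $e_{j+1}$ is also omitted, then its ends in $T$ are $y$ and $w$, so it is not $f$. Thus $f$ occurs in $Q$. The only ends that can have changed in passing from $T$ to $Q$ are the ends $v_j$ of $e_j$ and $e_{j+1}$, which become $y$ and $w$ respectively. Since $v_j\in W\cup\{y\}$, we have $v_j\neq x$. Hence, in $Q$, the edge $f$ still has end $x$ and floater $z$. We may therefore insert $e$ by the replacement
$$x\,f\ \longrightarrow\ x\,e\,z\,f,$$
or by its reverse.

Symmetrically, if $e'=e_{j+1}$ is omitted, it can be inserted next to an edge $f'$ with end $y$. If both edges are omitted and $f\ne f'$, the two insertions do not interfere. If both are omitted and $f=f'$, then $f$ has ends $x$ and $y$, and we use instead
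$$x\,f\,y\ \longrightarrow\ x\,f\,z\,e\,w\,e'\,y,$$
or its reverse. In every case we obtain a $U$-trail, a contradiction.

**Step 3.** *If $e_i$ is loose, $j\ne i$ is an exit and $R_i\cap R_j\neq\emptyset$, then $v_j\in U$ and $|e_{j+1}|\ge|e_i|$. In particular, the sets $R_i$ with $e_i$ loose are pairwise disjoint.*

Take $w\in R_i\cap R_j$. By (3), $w\in W$, so Step 2 gives $X_i=X_j=\{x\}$ for some $x$. The trails
$$w\,e_{i+1}\dots e_j\,x\qquad\text{and}\qquad w\,e_{j+1}\dots e_i\,x$$
together form an Euler tour in which $e_i$ is not loose.

An edge can become loose only if one of its ends in $U$ has been replaced by $w$. Since $v_i\in W$, this can happen only to $e_{j+1}$, and only if $v_j\in U$. By the choice of $T$, it does happen, and $|e_{j+1}|\ge|e_i|$.

**Step 4: the pairs covered at one vertex of $U$.** Let $M$ be the set of loose edges with at least two vertices in $U$. For $x\in U$, let $S_x$ be the union of the sets $P_i$ with $X_i=\{x\}$. By Step 2, the sets $S_x$ $(x\in U)$ and $R_i=P_i$ $(e_i\in M)$ are pairwise disjoint subsets of $W$.

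The reverse of $T$ is also a minimising tour, with the same loose, movable and rigid edges. Let $S'_x$ be the corresponding sets for the reverse tour. Since every edge has size at least $c$,
$$\sum_{x\in U}|S_x|\le|W|-(c-1)|M|,\qquad \sum_{x\in U}|S'_x|\le|W|-(c-1)|M|. \tag{4}$$

Let $N_x$ be the set of vertices of $W$ that lie with $x$ in an edge of $F\setminus M$. We claim that
$$|N_x|\le 2\bigl(|S_x|+|S'_x|\bigr),\quad\text{with strict inequality if }S_x\ne\emptyset. \tag{5}$$

Let $\Lambda$ be the set of loose edges $e$ with $e\cap U=\{x\}$. Let $\rho$ be the number of rigid edges by which $T$ leaves $x$, and $\rho'$ the number by which $T$ enters $x$. By (2), an edge of $F\setminus M$ containing $x$ either belongs to $\Lambda$ or has end $x$.

- If $e\in\Lambda$, then one end of $e$ lies in $S_x$ and the other in $S'_x$. So at most $|e|-3$ vertices of $e\cap W$ lie outside $S_x\cup S'_x$.
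- If $e$ has end $x$, then its floaters lie in $S_x\cup S'_x$. So does its other end, unless that end lies in $U$ or $e$ is rigid.

Therefore
$$|N_x|\le|S_x|+|S'_x|+\sum_{e\in\Lambda}(|e|-3)+\rho+\rho'.$$
By the symmetry between $T$ and its reverse, (5) will follow from
$$\tfrac12\sum_{e\in\Lambda}(|e|-3)+\rho\le|S_x|,\quad\text{with strict inequality if }S_x\neq\emptyset. \tag{6}$$

To prove (6), distribute charge to the vertices of $S_x$ as follows.

- An edge $e_i\in\Lambda$ of size $s$ gives $\frac{s-3}{s-1}$ to each vertex of $R_i$. Since $|R_i|\ge c-1\ge\frac{s-1}2$, it gives at least $\frac{s-3}{2}$ in total.
- A rigid edge of size $t$ by which $T$ leaves $x$ gives $\frac1{t-2}$ to each of its floaters. It gives $1$ in total.

A vertex receives charge from at most one edge of the first kind, by Step 3. It receives charge from at most one edge of the second kind, by the definition of rigidity. Each single contribution is less than $1$. If a vertex receives both kinds, then $t\ge s\ge4$ by Step 3, so its total charge is at most
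$$\frac{s-3}{s-1}+\frac1{s-2}=1-\frac{s-3}{(s-1)(s-2)}<1.$$
Thus every vertex of $S_x$ receives less than $1$. This proves (6), and hence (5).

**Step 5: all pairs between $U$ and $W$.** An edge $e$ of size at most $2c-1$ satisfies $|e\cap U|\,|e\cap W|\le c(c-1)$, with equality only if $|e|=2c-1$. Every pair in $U\times W$ is covered, so (5), (4) and $c\ge4$ give
$$\begin{aligned}
c|W|\le|U|\,|W|&\le\sum_{x\in U}|N_x|+\sum_{e\in M}|e\cap U|\,|e\cap W|\\
&\le 4\bigl(|W|-(c-1)|M|\bigr)+c(c-1)|M|\\
&\le c|W|.
\end{aligned}$$
The last step uses $|W|-(c-1)|M|\ge0$, which follows from (4).

Hence equality holds throughout, including in (4) and (5). By (2), $W\ne\emptyset$, so $|U|=c$. Every edge of $M$ has size $2c-1$.

Equality in (5) forces every $S_x$ to be empty. As the sets $P_i$ are nonempty, no $X_i$ is a singleton. Thus no $v_i$ lies in $U$, and every edge meeting $U$ belongs to $M$.

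Finally, equality in (4) gives $|W|=(c-1)|M|$. So the disjoint sets $R_i$ $(e_i\in M)$ have size exactly $c-1$ and partition $W$. ∎

## 3. Proofs of Theorem 1 and Corollary 3

**Proof of Theorem 1.** Let $H=(V,E)$ satisfy the hypotheses.

First, $H$ has a closed trail. This is clear if two edges share two vertices. Otherwise, take an edge $e$, distinct vertices $x,y\in e$, and a vertex $w\notin e$, which exists because there is a second edge. Then $e$, an edge containing $\{x,w\}$ and an edge containing $\{y,w\}$ are distinct, and they form a closed trail.

Suppose that $H$ is not eulerian. Let $F$ be the edge set of any longest closed trail, and let $g$ be any edge outside $F$. Let $U$ be the vertex set of the component of $(V,E\setminus F)$ that contains $g$, and put $W=V\setminus U$.

Every edge meeting both $U$ and $W$ lies in $F$. Any two distinct vertices of $U$ are joined by a trail with edges outside $F$, so a $U$-trail in $(V,F)$ would extend to a longer closed trail of $H$. Thus Lemma 6 applies. It gives $|U|=c$, so $U=g$. Since $F$ and $g$ were arbitrary, part (b) gives:

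$(*)$ *If an edge of a longest closed trail meets an edge not on that trail, then the former edge has size $2c-1$.*

Take the Euler tour of $(V,F)$ given by Lemma 6(c). Since $W\ne\emptyset$, some edge $e_i$ meets $U$. Put $w=v_{i+1}\in W$. There is an index $j$ such that $e_j$ meets $U$ and $w\in e_{j+1}\setminus\{v_{j+1}\}$. Clearly $j\ne i$. Both $e_{i+1}$ and $e_{j+1}$ have size $c$, while $|e_j|=2c-1$, so $j\neq i+1$.

By Lemma 6(b), we can choose distinct vertices $x\in e_i\cap g$ and $y\in e_j\cap g$. Then
$$w\,e_{i+2}\dots e_j\,y\;g\;x\,e_i\,v_{i-1}\dots v_{j+1}\,e_{j+1}\,w$$
is a closed trail with edge set $(F\setminus\{e_{i+1}\})\cup\{g\}$. It is therefore a longest closed trail. Its edge $e_{j+1}$ has size $c$ and meets the omitted edge $e_{i+1}$ in $w$. This contradicts $(*)$. ∎

**Proof of Corollary 3.** Suppose that $\min K\ge3$ and $\max K<2\min K$. Then either $\min K\ge4$ and Theorem 1 applies, or $K=\{3\}$. In the latter case we use the theorem of [7, 9] that every 3-uniform covering hypergraph with at least two edges is eulerian.

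Conversely, if $2\in K$, the complete graph on four vertices is a counterexample. If $c,k\in K$ and $k\ge2c$, take a $k$-set $V$ with three edges: $V$ itself and two disjoint $c$-subsets. This hypergraph is covering. It is not eulerian, because any two edges of a closed trail of length three intersect. ∎

## 4. Spanning tours: proof of Theorem 4

**Lemma 7.** *Let $H=(V,E)$ have at least two vertices. Suppose that each edge $e$ is assigned a vertex $a_e\in e$ and a set $B_e\subseteq e\setminus\{a_e\}$ of size $1$ or $2$, such that:*

*(i) the sets $B_e$ of size $2$ form a connected graph on $V$;*

*(ii) for every choice of vertices $b_e\in B_e$, the multigraph on $V$ with edges $a_eb_e$ $(e\in E)$ is connected.*

*Then $H$ has a spanning Euler tour.*

**Proof.** Choose the $b_e$ so that the multigraph in (ii) has as few vertices of odd degree as possible. If $|B_e|=2$, switching $b_e$ to the other element of $B_e$ changes the degree parity at exactly the two vertices of $B_e$.

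Suppose there is a vertex of odd degree. Then there are two, and by (i) they are joined by a path of sets $B_e$. Switching along this path makes both degrees even and preserves all other parities, a contradiction.

So the multigraph is connected and all its degrees are even. Any Euler tour of it gives a spanning Euler tour of $H$. ∎

We use the following case of the hypergraph tree-packing theorem.

**Theorem 8** (Frank, Király and Kriesell [5]). *Suppose that, for every partition of the vertex set of a hypergraph into $p\ge2$ nonempty parts, at least $2(p-1)$ edges meet more than one part. Then there are disjoint sets of edges $E_1,E_2$, and a pair $\pi(e)\subseteq e$ for each $e\in E_1\cup E_2$, such that $\{\pi(e):e\in E_i\}$ is a spanning tree for $i=1,2$.*

**Proof of Theorem 4.** Let $X\subset V$ have size $a$, where $1\le a\le n/2$. An edge with $b\ge1$ vertices in $X$ covers at most $b(k-b)$ pairs between $X$ and $V\setminus X$. Since $b\le a\le n/2$ and $n\ge k$,
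$$b(k-b)=b(n-b)\,\frac{k-b}{n-b}\le a(n-a)\,\frac{k-1}{n-1}.$$
So the number of edges meeting both $X$ and $V\setminus X$ is at least $\lambda(n-1)/(k-1)>2k-1$, and hence at least $2k$. By complementation, this holds for every nonempty proper subset $X$.

Each edge meets at most $k$ parts of a partition. Therefore, for a partition into $p\ge2$ parts, at least $2p$ edges meet more than one part. Take $E_1,E_2,\pi$ from Theorem 8, and make the following assignments:
$$\begin{aligned}
&\text{for } e\in E_1 \text{ with } \pi(e)=\{u,v\}:&& a_e=u,\quad B_e=\{v\};\\
&\text{for } e\in E_2:&& B_e=\pi(e),\quad a_e\in e\setminus\pi(e).
\end{aligned} \tag{7}$$
The second assignment is possible because $|e|\ge3$. Choose $a_e$ and $B_e$ arbitrarily for the other edges. Then $E_2$ ensures condition (i) of Lemma 7, and $E_1$ ensures condition (ii). ∎

## 5. The threshold: proof of Theorem 5

### Lower bound

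Let $k$ be large, and let $q$ be the largest prime with $q\le k-2$. By the prime number theorem, $q=(1-o(1))k$. Take a projective plane of order $q$, and add one new vertex to all the lines through a fixed point. Then enlarge every line to size exactly $k$ using existing vertices.

The result is a $k$-uniform covering hypergraph with $q^2+q+2$ vertices and only $q^2+q+1$ edges. It has no spanning Euler tour, since such a tour needs at least as many edges as vertices. Thus $n_0(k)\ge(1-o(1))k^2$, even in the uniform case.

### Upper bound

In Section 4, an edge served either connectivity or parity. We gain a factor of two by letting edges serve both purposes.

Fix $0<\varepsilon\le1$, and let $k$ be sufficiently large in terms of $\varepsilon$. Let $H=(V,E)$ be a covering hypergraph with edge sizes in $[3,k]$ and $n\ge(1+\varepsilon)k^2$ vertices. By Theorem 4, we may assume that $n\le2k^2$. Fix an integer $L>4/\varepsilon$ and a real number $\theta$, both independent of $k$, with
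$$\frac1L<\theta<\frac{1+\varepsilon/2}{L+2}.$$

For each pair of vertices choose an edge containing it, and let $E_0$ be the set of chosen edges. Then $|E_0|\le n^2\le4k^4$. Call an edge of $E_0$ *large* if it has at least $k^{2/3}$ vertices, and *small* otherwise. Call a vertex *rich* if it lies in at least $(1+\varepsilon/2)k$ large edges, and *poor* otherwise. A poor vertex is joined by small edges to at least
$$n-1-(1+\varepsilon/2)k(k-1)\ge\varepsilon k^2/2$$
other vertices.

**Partitioning the vertices.** Independently, put each vertex into a set $S$ with probability $k^{-1/2}$, and otherwise into one of $V_1,\dots,V_L$, chosen uniformly. We require the following.

- (P1) $|S|\ge k^{3/2}/2$.
- (P2) Every $e\in E_0$ satisfies $|e\cap S|\le2\sqrt k$, and $|e\cap V_i|\le\theta k$ for all $i$.
- (P3) Every large edge meets $S$.
- (P4) Every poor vertex is joined by small edges to at least $\varepsilon k^{3/2}/4$ vertices of $S$.

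These are $O(k^4)$ conditions on binomial random variables. By Chernoff's bounds, each fails with probability $\exp(-\Omega(k^{1/6}))$. So we may fix a partition satisfying all of them.

By (P2) and (P4), every poor vertex lies in at least $\varepsilon k/8$ small edges that meet $S$.

Now let $X\subset S$ with $1\le|X|\le|S|/2$. By (P2), an edge of $E_0$ covers at most $k$ pairs between $X$ and $S\setminus X$. So by (P1), at least $|X|\sqrt k/4$ edges of $E_0$ meet both sets.

**Colouring the edges.** Colour the edges of $E_0$ independently and uniformly with the colours $0,1,\dots,L+1$. With probability tending to $1$, the following hold.

- (C1) Every rich vertex lies in at least $\theta k$ large edges of each colour.
- (C2) Every poor vertex lies in at least $2k^{2/3}$ small edges that meet $S$ and have nonzero colour.
- (C3) For every $X\subset S$ with $1\le|X|\le|S|/2$, at least $4|X|$ edges of colour $0$ meet both $X$ and $S\setminus X$.

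Indeed, by Chernoff's bounds, (C1) or (C2) fails at a given vertex with probability $\exp(-\Omega(k))$. The probability that (C3) fails is at most
$$\sum_{a\ge1}n^a\exp\Bigl(-\frac{a\sqrt k}{32(L+2)}\Bigr)=o(1).$$
Fix a colouring satisfying (C1)–(C3).

**Two trees on $S$.** Consider a partition of $S$ into $p\ge2$ parts. Group the parts into two classes, each containing at least $\lfloor p/2\rfloor$ parts. By (C3), at least $4\lfloor p/2\rfloor\ge2(p-1)$ edges of colour $0$ meet more than one part.

Apply Theorem 8 to the hypergraph on $S$ formed by the sets $e\cap S$, where $e$ has colour $0$ and $|e\cap S|\ge2$. We obtain disjoint sets $E_1,E_2$ of edges of colour $0$ whose pairs $\pi(e)$ form two spanning trees of $S$. Define $a_e$ and $B_e$ for these edges by (7). For $e\in E_2$, the vertex $a_e$ need not lie in $S$.

**Attaching the other vertices.** We assign to every $v\in V\setminus S$ two edges $\alpha(v)$ and $\beta(v)$ that contain $v$, meet $S$ and have nonzero colour.

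For $1\le i\le L$ and $j\in\{i,i+1\}$, consider the incidence graph between the rich vertices of $V_i$ and the large edges of colour $j$. The degrees on the vertex side are at least $\theta k$ by (C1). The degrees on the edge side are at most $\theta k$ by (P2). By Hall's theorem, some matching covers the vertex side. Use the matching with $j=i$ to define $\alpha$, and the matching with $j=i+1$ to define $\beta$. These edges meet $S$ by (P3).

For the poor vertices outside $S$, use the edges given by (C2). Each of these edges has fewer than $k^{2/3}$ vertices, so any $r$ poor vertices are together incident with at least $2r$ of them. By Hall's theorem, we can choose such edges $\alpha(v),\beta(v)$ for all poor $v\notin S$, with no edge chosen twice.

Both $\alpha$ and $\beta$ are injective. Moreover,
$$\alpha(v)=\beta(u)\quad\Longrightarrow\quad v\in V_i\text{ and }u\in V_{i-1}\text{ for some } i\ge2. \tag{8}$$

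For each edge $e$ in the image of $\alpha$ or $\beta$, choose $t_e\in e\cap S$ and proceed as follows.

- Put $B_e=\{u,t_e\}$ if $e=\beta(u)$ for some $u$. Otherwise put $B_e=\{t_e\}$.
- Put $a_e=v$ if $e=\alpha(v)$ for some $v$. Otherwise let $a_e$ be any vertex of $e\setminus B_e$.

By (8), $a_e\notin B_e$ in all cases. Choose $a_e$ and $B_e$ arbitrarily for all remaining edges of $H$.

The sets $B_e$ of size $2$ include a spanning tree of $S$, coming from $E_2$. They also join each $u\notin S$ to $S$, through $\beta(u)$. So condition (i) of Lemma 7 holds.

For every choice of $b_e\in B_e$, the pairs $a_eb_e$ include a spanning tree of $S$, coming from $E_1$. By (8), the edge $\alpha(v)$ joins each $v\in V_i$ to a vertex of $S$ or, if $i\geq 2$, possibly to a vertex of $V_{i-1}$. By induction on $i$, every vertex is connected to $S$. So condition (ii) holds.

By Lemma 7, $H$ has a spanning Euler tour. Hence $n_0(k)\le\lceil(1+\varepsilon)k^2\rceil$ for all sufficiently large $k$, which completes the proof. ∎
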